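# Geodesically complete universes without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-singular Friedmann–Lemaître–Robertson–Walker (FLRW) universes have been classified as bouncing, emergent or asymptotically emergent. There is, however, little reason to expect exact symmetry where quantum gravity removes the initial singularity. We classify the past histories of all closed universes, and of all infinite universes that are statistically homogeneous, with no restriction on the size of the inhomogeneities. The classification rests on a sharp inequality that needs neither field equations nor energy conditions: light rays are on average never longer, in affine parameter, than in the FLRW universe with the same volume history $V(t)$. If $\int V^{1/3}dt$ converges in the past, almost every causal geodesic is incomplete, and this threshold is optimal. Besides the three known scenarios there remains a fourth, in which the volume tends slowly to zero. With bounded curvature it occurs for flat universes, never for open ones, and on a closed orientable space exactly when that space is a graph manifold. On the three-sphere it is realized by an exact solution of the Einstein equations obeying the dominant energy condition.

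## I. Introduction

The theorems of Penrose and Hawking [1,2] showed that the Big Bang is not an artefact of symmetry. Since inflation and quantum effects can violate their energy conditions, it is natural to ask what follows from geometry alone. Borde, Guth and Vilenkin (BGV) [3] gave one answer: a geodesic along which the expansion is positive on average is past incomplete.

Carballo-Rubio, Liberati and Vellucci [4] asked the complementary question of which geometries can replace the singularity. For FLRW metrics they found three: bouncing, emergent and asymptotically emergent universes. Exact completeness criteria are known for these metrics and for warped products [5,6]. The acceleration and the violation of energy conditions that completeness requires have also been studied [7–9].

Much less is known with less symmetry. Garcia-Saenz, Hua and Sherif proved incompleteness for expanding Bianchi I universes under the null convergence condition, and proposed the inhomogeneous case as a goal [10]. The theorems of [11,12] need no symmetry, but assume null convergence, a convexity condition on a compact slice and a suitable topology. Kinney showed that shear and acceleration prevent one from deducing the BGV hypothesis from volume expansion, and that perturbative arguments are inconclusive for chaotic eternal inflation [13].

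Here we show that the volume history is nevertheless enough to prove incompleteness, and we determine exactly which volume histories a complete universe can have. This extends the classification of [4] to inhomogeneous and anisotropic universes. It also adds a fourth class, whose existence at bounded curvature is decided by the large-scale structure of space.

Section II states our assumptions, and Sec. III derives the bound on affine length. The classification is given in Sec. IV. Its proof is completed for flat, open and closed universes in Secs. V, VI and VII, and Sec. VIII discusses its scope.

## II. Beyond the Borde–Guth–Vilenkin theorem

A smooth globally hyperbolic spacetime can be written as [14]

$$ds^2=-N^2(t,x)\,dt^2+h_t ,\qquad t>t_-,\quad x\in\Sigma , \tag{1}$$

where $\Sigma$ is a connected three-manifold and every slice $\Sigma_t$ is a Cauchy surface. We study the past of $\Sigma_0$, with $-\infty\le t_-<0$. The future unit normal is $n$ and the extrinsic curvature is $K=\partial_th/2N$, with trace $\Theta$ and trace-free part $\sigma$.

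The BGV hypothesis involves $K(e,e)$, where $e$ is the direction of motion of a geodesic. To check it in an inhomogeneous spacetime one must in general know where the geodesics go. We avoid this by considering all of them at once. We allow the metric to be random, write $\mathbb E$ for the ensemble average, and assume the following.

- A Lie group $\Gamma$, possibly discrete or trivial, acts smoothly and properly on $\Sigma$ with compact quotient.
- $\Gamma$ is unimodular: its Haar measure $d\gamma$ is left and right invariant, and hence invariant under inversion.
- The probability law of the metric is invariant under $\Gamma$.

We call such a spacetime, or ensemble of spacetimes, a *universe*. Three cases will be of special interest.

- **Closed universes:** $\Sigma$ is compact and $\Gamma$ is trivial. No symmetry is assumed, and the ensemble may consist of a single metric.
- **Flat universes:** $\Sigma=\mathbb R^3$ and $\Gamma$ consists of Euclidean isometries.
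- **Open universes:** $\Sigma=\mathbb H^3$ and $\Gamma$ consists of isometries of the hyperbolic metric $b$. We require $C^{-1}b\le h_t\le Cb$, where $C$ may depend on $t$ and on the realization.

The last two cases include periodic and random deformations of FLRW of any amplitude. The general assumptions also cover all Bianchi class A and Kantowski–Sachs metrics.

To average over space we use a *window*: a continuous, compactly supported function $\chi\ge0$ with $\int_\Gamma\chi(\gamma x)\,d\gamma=1$ for all $x$. One is obtained by taking a compactly supported $\chi_0\ge0$ that is positive somewhere on each orbit, and dividing it by $\int_\Gamma\chi_0(\gamma x)\,d\gamma$. For closed universes $\chi=1$. As in Buchert's averaging scheme [15], the volume defines an effective scale factor:

$$V(t)=\mathbb E\int_\Sigma\chi\,d{\rm vol}_t ,\qquad a(t)=\left[\frac{V(t)}{V(0)}\right]^{1/3},\qquad H=\frac{\dot a}{a}. \tag{2}$$

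We assume that $V$ and $\mathbb E\int\chi N^3d{\rm vol}_t$ are finite and smooth in $t$, which is automatic for a non-random metric. We then relabel the slices so that

$$\mathbb E\int_\Sigma\chi\,N^3\,d{\rm vol}_t=V(t). \tag{3}$$

This normalization is used throughout and places no restriction on the foliation. For a synchronous foliation ($N=1$), $t$ is the usual cosmic time.

## III. Affine length and volume in inhomogeneous geometries

### A. Transport of phase space

In an infinite universe, geodesics enter and leave the window. On average the two fluxes cancel. This is the mass transport principle of probability theory [16], whose short proof we recall.

**Lemma:** Let $\mu$ be a measure on $\Sigma$ or $T^*\Sigma$, and let $f_1,f_2$ be maps from that space to $\Sigma$. Suppose that all three depend measurably and $\Gamma$-covariantly on the metric. Then, for any two windows,

$$\mathbb E\int\chi_1(f_1)\,d\mu=\mathbb E\int\chi_2(f_2)\,d\mu . \tag{4}$$

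**Proof:** Moving the metric by $\gamma^{-1}$ does not change its law. By covariance,

$$\mathbb E\int\chi_1(f_1)\,\chi_2(\gamma f_2)\,d\mu=\mathbb E\int\chi_1(\gamma^{-1}f_1)\,\chi_2(f_2)\,d\mu .$$

Integrate over $\gamma$, using Tonelli's theorem and the invariance of $d\gamma$ under inversion. ∎

In particular, Eqs. (2) and (3) do not depend on the window.

Consider a causal geodesic with future-directed tangent $k$, where $k^ak_a=-m^2$ and $m=0$ or $1$. Let $p\in T^*\Sigma$ be its spatial momentum and $E=-k^an_a=(m^2+|p|^2)^{1/2}$ its energy. The element of affine length is

$$d\lambda=\frac NE\,|dt| . \tag{5}$$

The pair $(x(t),p(t))$ obeys Hamilton's equations with Hamiltonian $NE$. Because the slices are Cauchy surfaces, the evolution from time $0$ to time $t$ is a diffeomorphism of $T^*\Sigma$, with the zero section removed if $m=0$. By Liouville's theorem it preserves $d^3x\,d^3p$.

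Fix $t$ and $s>0$. Let $\mu$ be the restriction of $d^3x\,d^3p$ to the set $|p|\le N/s$ at time $t$. Let $f_1$ and $f_2$ be the positions of the geodesic at times $0$ and $t$. Equations (3) and (4) give

$$\mathbb E\int\chi(x)\,\mathbf 1\!\left\{|p(t)|\le \frac{N(t,x(t))}{s}\right\}d^3x\,d^3p=\frac{4\pi}{3s^3}\,V(t), \tag{6}$$

where the integral is over the data $(x,p)$ on $\Sigma_0$.

### B. A sharp bound on affine length

Normalize each null geodesic by $E=1$ on $\Sigma_0$, so that $E(t)=1+z$ is its redshift factor. Let $\langle\cdot\rangle$ denote the average over realizations, points of $\Sigma_0$ and directions, with weight $\chi\,d{\rm vol}_0\,d\Omega/4\pi V(0)$. Let $\lambda_T$ be the affine length of the portion $T<t\le0$ of a geodesic.

**Theorem 1:** In every universe, and for $t_-\le T<0$:

(a) Null geodesics satisfy

$$\langle\lambda_T^3\rangle^{1/3}\le\int_T^0a(t)\,dt . \tag{7}$$

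For a non-random metric and $T>t_-$, equality holds if and only if $ds^2=-dt^2+a^2(t)h_0$ on $[T,0]$.

(b) For every $P>0$, average the timelike geodesics having $|p|\le P$ on $\Sigma_0$ with weight $\chi\,d^3x\,d^3p$. Their mean proper time satisfies

$$\overline{\lambda_T}\le\int_T^0\min\left\{N_{\max},\frac{3a(t)}{2P}\right\}dt , \tag{8}$$

where $N_{\max}\le\infty$ is any constant upper bound for the lapse.

**Proof:** (a) Multiplying the initial momentum of a null geodesic by $r$ leaves its path unchanged and multiplies $p(t)$ by $r$. For $s=1$, the condition in Eq. (6) therefore says that the initial momentum has norm at most $u_t\equiv N/(1+z)$. Integrating over that norm yields

$$\langle u_t^3\rangle=a^3(t). \tag{9}$$

By Eq. (5), $\lambda_T=\int_T^0u_t\,dt$. Minkowski's integral inequality now gives Eq. (7).

Suppose that the metric is non-random and that equality holds. The equality case of Minkowski's inequality says that the functions $u_t$ are all proportional. By Eq. (9) and continuity, $u_t/a(t)$ is constant along every ray that crosses $\Sigma_0$ where $\chi>0$. By $\Gamma$-invariance it is constant along every ray.

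With $e$ the unit direction of motion, Hamilton's equations give

$$\frac{d\ln E}{dt}=-NK(e,e)-e(N),\qquad \frac{d\ln N}{dt}=\partial_t\ln N+e(N).$$

Hence, at every point and for every $e$,

$$\partial_t\ln N+2e(N)+NK(e,e)=H(t).$$

The part odd in $e$ shows that $N$ is constant on each slice, so $N=1$ by Eq. (3). The even part then gives $K=Hh_t$, that is, $h_t=a^2h_0$. Conversely, $u_t=a(t)$ in such a metric.

(b) Since $E\ge|p|$, the inequality $N/E>s$ implies $|p|<N/s$. The geodesics considered have total weight $4\pi P^3V(0)/3$. By Eq. (6), the fraction of them with $N/E>s$ at time $t$ is at most $\min\{1,(a/Ps)^3\}$. Integrating over $s$ shows that the mean of $N/E$ is at most $3a/2P$. It is also at most $N_{\max}$, because $E\ge1$. Equation (8) follows from Eq. (5). ∎

For a single spacetime, and without the weight $N$, Eq. (9) is the redshift–volume relation of Chernov and Nemirovski [17]. Räsänen argued for an approximate relation between redshift and effective scale factor in statistically homogeneous and isotropic universes [18]. Weighting by the lapse is what turns the exact relation into a bound on affine length.

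**Corollary:** If

$$\int_{t_-}^0a(t)\,dt<\infty , \tag{10}$$

then, with probability one, almost every null geodesic and almost every timelike geodesic is past incomplete. Moreover, for any given $\Sigma$ and $\Gamma$, a smooth positive function with $a(0)=1$ is the effective scale factor

- of some past null complete universe if and only if $\int_{t_-}^0a\,dt=\infty$;
- of some past causally complete universe with bounded lapse if and only if $\int_{t_-}^0\min\{1,a\}\,dt=\infty$.

**Proof:** A length with finite mean is finite almost everywhere. Translates of $\chi$ are again windows, and countably many of them cover $\Sigma$. Theorem 1 therefore gives the first statement and the necessity of both conditions.

For sufficiency take $-dt^2+a^2h_0$, where $h_0$ is $\Gamma$-invariant. Such an $h_0$ exists because the action is proper, and it is complete because the quotient is compact. Here $|p|\propto1/a$, and Eq. (5) gives the two conditions, which are the known criteria for warped products [5]. ∎

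Inhomogeneity and anisotropy thus add no volume history to those already allowed in FLRW.

### C. Inflation and null convergence

If $a\le Ce^{H_0t}$ for $t\le0$, with $H_0>0$, then Eq. (7) shows that the fraction of rays with past affine length above $\ell$ is at most $(C/H_0\ell)^3$. Exponential growth of the mean volume throughout the past is therefore incompatible with completeness, however large the fluctuations. Considerably weaker hypotheses suffice.

**Proposition 1:** Let $H_0>0$ and $0\le\beta<1$. Assume one of the following for $t\le0$.

(a) $H(0)\ge H_0$, and $\dot H\le\beta H^2$ whenever $H>0$.

(b) $N=1$, the null convergence condition holds, $\Theta\ge3H_0$ on $\Sigma_0$, and the slices have scalar curvature ${}^{(3)}\!R\le\frac23\beta\,\Theta^2+3\sigma_{ab}\sigma^{ab}$.

Then almost every causal geodesic is past incomplete, and

$$\langle\lambda_{t_-}^3\rangle^{1/3}\le\frac1{(1-\beta)H_0}. \tag{11}$$

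**Proof:** (a) While $H>0$ we have $d(1/H)/dt\ge-\beta$. Hence $H\ge H_0/(1+\beta H_0|t|)$, and $H$ remains positive. It follows that $a\le(1+\beta H_0|t|)^{-1/\beta}$, read as $e^{H_0t}$ if $\beta=0$. The integral of this function over $t<0$ is the right-hand side of Eq. (11).

(b) The Gauss equation implies

$${}^{(3)}\!R=2G_{ab}n^an^b+\sigma_{ab}\sigma^{ab}-\tfrac23\Theta^2 . \tag{12}$$

Combining it with the Raychaudhuri equation gives

$$\dot\Theta=\tfrac12\,{}^{(3)}\!R-\tfrac32\sigma_{ab}\sigma^{ab}-\tfrac14\sum_{i,\pm}{\rm Ric}(n\pm e_i,n\pm e_i)\le\tfrac13\beta\,\Theta^2 ,$$

where the $e_i$ form an orthonormal spatial frame. The argument of (a) applies to $\Theta/3$ along each normal geodesic. It bounds every comoving volume element, and so gives the same bound on $a$. ∎

In terms of $w_{\rm eff}=-1-2\dot H/3H^2$, part (a) says that a past complete universe with $H(0)>0$ has $\inf w_{\rm eff}\le-5/3$. In particular $\ddot a>0$ at some time, as was known for FLRW [7].

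Part (b) with $\beta=0$ is the situation with shear and geodesic threading in which the BGV hypothesis could not be established in [13]. It covers every Bianchi class A type except IX, since these have ${}^{(3)}\!R\le0$ [19]. For type I with $\Theta>0$ it gives the constant found in [10], where symmetry allows a conclusion about every null geodesic.

## IV. Volume-based classification of regular cosmological spacetimes

We call a universe *regular* if, with probability one, it has the following two properties.

- Every causal geodesic is past complete.
- In orthonormal frames containing $n$, the components of $K$ and of the Riemann tensor are bounded for $t\le0$ by a non-random constant.

The second property bounds all polynomial invariants of the Riemann tensor. By the Gauss equation it also bounds the curvature of the slices.

For a universe with $\dot a(0)>0$ we distinguish four past histories.

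**Case I, bouncing.** We have $\dot a<0$ at some earlier time, so that $a$ passes through a positive local minimum.

**Case II, emergent.** We have $t_-=-\infty$ and $\dot a\ge0$, and $a$ is constant before some time.

**Case III, asymptotically emergent.** We have $t_-=-\infty$ and $\dot a\ge0$, and $a$ tends to a positive limit that it never attains.

**Case IV, evanescent.** We have $t_-=-\infty$ and $\dot a\ge0$, and $a\to0$ so slowly that $\int_{-\infty}^0a\,dt=\infty$.

**Theorem 2:** Let $\dot a(0)>0$. If a set of null or of timelike geodesics of positive measure is past complete with positive probability, the universe belongs to exactly one of Cases I–IV. Regular universes in Cases I–III exist for every $\Sigma$ and $\Gamma$. Regular universes in Case IV

(a) exist in the flat case;

(b) do not exist in the open case;

(c) exist on a closed orientable $\Sigma$ if and only if $\Sigma$ is a graph manifold.

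**Proof:** Outside Case I, $a$ is non-decreasing and at most $1$ for $t\le0$. By the Corollary its integral diverges, which forces $t_-=-\infty$. The limit of $a$ exists, and we are in Case II, III or IV.

To realize Cases I–III, take $-dt^2+a^2h_0$ with $h_0$ invariant under $\Gamma$. Choose $a$ of the required shape, bounded away from zero and with bounded $\dot a$ and $\ddot a$. This metric is past complete. Its curvature is bounded because $\Sigma/\Gamma$ is compact.

Statements (a), (b) and (c) are proved in the next three sections. ∎

## V. Regular flat universes

**Example:** Take the flat FLRW metric with $a=(1-t)^{-\alpha}$ and $0<\alpha\le1$. Then $a\to0$ and $\int_{-\infty}^0a\,dt=\infty$, so all causal geodesics are past complete. The extrinsic and spacetime curvatures are determined by

$$H=\frac{\alpha}{1-t},\qquad\frac{\ddot a}{a}=\frac{\alpha(\alpha+1)}{(1-t)^2},$$

and tend to zero in the past. This proves Theorem 2(a).

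The completeness of these metrics is known [5,20]. They are absent from the list in [4] because the limit $a\to0$ is there taken to imply a curvature singularity, which need not be so for flat slices. The endpoint $\alpha=1$ has $V\sim|t|^{-3}$ and $w_{\rm eff}=-5/3$, so the restriction $\beta<1$ in Proposition 1(a) is optimal. By the Corollary, no inhomogeneous complete universe can lose volume at a faster power.

## VI. Regular open universes

In the open case the volume is bounded below by the curvature. We use the barycentre method of Besson, Courtois and Gallot [21], which Boland and Connell extended to foliated spaces [22]. Here the Lemma takes the place of compactness.

**Proposition 2:** If an open universe has ${\rm Ric}(h_t)\ge-2\kappa h_t$ with probability one, where $\kappa>0$ is a constant, then

$$V(t)\ge\kappa^{-3/2}\int\chi\,d{\rm vol}_b . \tag{13}$$

**Proof:** Write $h=h_t$ and fix $c>2\sqrt\kappa$. Let $\mu_x$ be the probability measure proportional to $e^{-c\,d_h(x,y)}d{\rm vol}_h(y)$. By Bishop's inequality, balls of radius $r$ have volume $O(e^{2\sqrt\kappa r})$, uniformly in the centre, so $\mu_x$ is well defined. Since $h$ is comparable to $b$, the volumes of unit balls are bounded below. Consequently

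$$D=\sup_x\int d_b(x,y)\,d\mu_x(y)<\infty .$$

On hyperbolic space, the function $\rho_y=\ln\cosh d_b(y,\cdot)$ satisfies

$$|d\rho_y|<1,\qquad\nabla^2\rho_y=b-d\rho_y\otimes d\rho_y>0 .$$

Thus $\int\rho_y\,d\mu_x(y)$ is strictly convex and tends to infinity at infinity. Let $F(x)$ be its unique minimum point. For each $x$, the Lipschitz function $d_h(\cdot,y)$ is smooth near $x$ for almost every $y$. Dominated convergence and the implicit function theorem then show that $F$ is $C^1$.

Since $d_b(y,\cdot)-\ln2\le\rho_y\le d_b(y,\cdot)$, minimality and the triangle inequality give $d_b(F(x),x)\le2D+\ln2$. So $F$ is properly homotopic to the identity along geodesics, and is therefore onto.

Define, at $F(x)$ and at $x$ respectively,

$$Q=\int d\rho_y\otimes d\rho_y\,d\mu_x ,\qquad S=\int\nabla_xd_h\otimes\nabla_xd_h\,d\mu_x .$$

They satisfy ${\rm tr}\,Q<1$ and ${\rm tr}\,S=1$. Differentiate the condition $\int d\rho_y|_{F(x)}\,d\mu_x=0$ in $x$ and apply the Cauchy–Schwarz inequality. For tangent vectors $v$ at $x$ and $w$ at $F(x)$, this gives

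$$\left|b\big((1-Q)\,dF\,v,\,w\big)\right|\le c\,S(v,v)^{1/2}\,Q(w,w)^{1/2}.$$

Taking determinants, with $\det S\le3^{-3}$, we obtain

$$\det(1-Q)\,|\det dF|\le c^3\,3^{-3/2}(\det Q)^{1/2}. \tag{14}$$

We claim that $\det(1-Q)\ge8\cdot3^{-3/2}(\det Q)^{1/2}$. Increasing the eigenvalues of $Q$ lowers the left side and raises the right, so it suffices to treat ${\rm tr}\,Q=1$. The elementary symmetric functions of the eigenvalues then obey $s_2\ge9s_3$ and $s_2^2\ge3s_3$. Hence

$$\det(1-Q)=s_2-s_3\ge\tfrac89s_2\ge\tfrac89\sqrt{3s_3},$$

as claimed. Equation (14) becomes $|\det dF|\le(c/2)^3$.

Because $F$ is onto, the area formula gives

$$\int\chi\,d{\rm vol}_b\le(c/2)^3\int\chi(F)\,d{\rm vol}_h .$$

The map $F$ is $\Gamma$-covariant, so by the Lemma the last integral has expectation $V(t)$. Let $c\to2\sqrt\kappa$. ∎

In a regular open universe one $\kappa$ works for all $t\le0$. The volume cannot tend to zero, which proves Theorem 2(b). Equality holds in Eq. (13) for $h_t=b/\kappa$.

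**Example:** Unimodularity cannot be dropped from our assumptions. The static metric $-d\tau^2+dX^2+e^{2X}(dy^2+dz^2)$ on $\mathbb R\times\mathbb H^3$ is complete. Fix $\zeta>0$ and put $\tau=t\cosh\zeta+x\sinh\zeta$ and $X=t\sinh\zeta+x\cosh\zeta$. Then

$$ds^2=-dt^2+dx^2+e^{2t\sinh\zeta+2x\cosh\zeta}(dy^2+dz^2).$$

The new slices are Cauchy surfaces, since $dt/d\tau\ge e^{-\zeta}$ on causal curves. They are homogeneous under the non-unimodular group of Bianchi type V, and every volume element grows as $e^{2t\sinh\zeta}$. Incompleteness is therefore not a purely local consequence of volume expansion.

## VII. Regular closed universes

A closed orientable three-manifold is a *graph manifold* if it can be cut along disjoint tori into pieces $B\times S^1$, with $B$ a compact orientable surface with boundary [23]. This class contains $S^3$, $T^3$ and all other Seifert manifolds, and is closed under connected sums. It contains no hyperbolic manifold.

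### A. Spaces that are not graph manifolds

We use the following consequence of Perelman's work; see [24, Sec. 93] and [25, Sec. 2]. If a closed orientable $\Sigma$ is not a graph manifold, the hyperbolic pieces of its geometric decomposition have total volume $v(\Sigma)>0$ at curvature $-1$. Every metric on $\Sigma$ with scalar curvature at least $-6\kappa$, where $\kappa>0$, has volume at least $\kappa^{-3/2}v(\Sigma)$.

**Proposition 3:** Let $\Sigma$ be as above. If $\frac19\Theta^2-\frac13G_{ab}n^an^b\le\kappa$ on $\Sigma_t$, with $\kappa>0$, then $V(t)\ge\kappa^{-3/2}v(\Sigma)$. In particular, no regular universe on $\Sigma$ is evanescent.

**Proof:** Equation (12) gives ${}^{(3)}\!R\ge-6\kappa$. In a regular universe one $\kappa$ works for all $t\le0$. ∎

This use of the constraint (12) goes back to Fischer and Moncrief [26].

### B. Graph manifolds

Cheeger and Gromov showed that graph manifolds can collapse with bounded curvature [27]. We adapt their construction so that the collapse is fast enough to remove the volume and slow enough to keep every geodesic complete. For $N=1$, Hamilton's equations give, along any causal geodesic with $p\ne0$,

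$$\frac{d\ln|p|}{dt}=-K(e,e). \tag{15}$$

**Proposition 4:** Every graph manifold carries a regular evanescent universe with $N=1$ and $V=O(\ln|t|/|t|)$. Near $t=0$ it can be made to agree with any prescribed metric $-dt^2+h_t$ having $\dot V(0)>0$.

**Proof:** Thicken each cutting torus to a neck $T^2\times[0,1]$, with $x$ the coordinate on the interval. After an isotopy of the gluing maps, the circle fibres of the two adjacent pieces are generated by constant vector fields $v_1,v_2$ on $T^2$. We may assume that these are independent: otherwise insert a piece (annulus)$\times S^1$ with a different fibre direction. Let $\theta^1,\theta^2$ be the dual constant one-forms.

On each piece $B\times S^1$ choose a metric $q$ on $B$, and an invariant one-form $\vartheta$ equal to $1$ on the generator of the fibres. Using cutoff functions, arrange that $\vartheta=\theta^1$ and $q=dx^2+(\theta^2)^2$ next to each end $x=0$. Next to each end $x=1$, arrange the same with the indices exchanged.

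Let $\eta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $x=0$ and to $1$ near $x=1$. Let $\psi:[0,1]\to[0,1]$ be smooth, zero near both ends and equal to $1$ on the support of $\eta'$. For $s=\ln|t|\ge1$ define

$$h_t=\begin{cases}q+e^{-2s}\vartheta^2&\text{on the pieces},\\[2pt] (1+s\psi)^2dx^2+e^{-2s(1-\eta)}(\theta^1)^2+e^{-2s\eta}(\theta^2)^2&\text{on the necks}.\end{cases} \tag{16}$$

The two expressions join smoothly.

*Volume.* We have $V=e^{-s}(c_1+c_2s)$ with $c_1,c_2>0$. This decreases monotonically to zero towards the past, at the stated rate.

*Curvature.* Use the spacetime orthonormal coframe displayed in Eq. (16), together with finitely many local orthonormal coframes of $q$. Its structure functions are sums of fixed smooth functions multiplied by

$$1,\qquad e^{-s},\qquad\dot s,\qquad\frac{\dot s\,\psi}{1+s\psi},\qquad\frac{s\,\eta'}{1+s\psi}=\frac{s\,\eta'}{1+s}.$$

Since $\dot s=1/t$, these are bounded together with their first derivatives along the frame. By Cartan's structure equations, $K$ and the Riemann tensor are bounded.

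*Completeness.* The eigenvalues of $|t|K$ are $(0,0,1)$ on the pieces. On the necks they are

$$-\frac{\psi}{1+s\psi},\qquad1-\eta,\qquad\eta .$$

Hence $K(e,e)\le1/|t|$, and Eq. (15) gives $E=O(|t|)$ along every causal geodesic. The length $\int dt/E$ therefore diverges in the past.

*Matching.* Use Eq. (16) only at times so early that its volume is below that of the prescribed metric near $t=0$. Interpolate between the two by a smooth path of metrics. On the intervening compact time interval, rescale this path by a function of $t$ so that $V$ is increasing. This affects neither completeness nor boundedness of the curvature. The slices are Cauchy surfaces because $\Sigma$ is compact. ∎

Propositions 3 and 4 prove Theorem 2(c). In particular, an expanding FLRW universe on $S^3$ has a regular past extension that neither bounces nor emerges from a positive volume. No isotropic extension can do this, since its curvature $H^2+a^{-2}$ would diverge.

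### C. An exact solution with ordinary matter

**Proposition 5:** General relativity coupled to three scalar fields, with a suitable positive kinetic term and positive potential, has a regular evanescent solution on $\mathbb R\times S^3$. The solution always expands and is causally complete in both time directions.

**Proof:** Let $\omega_i$ be left-invariant one-forms such that $\omega_1^2+\omega_2^2+\omega_3^2$ is the unit round metric. For $u\in\mathbb R$ set

$$ds^2=-\frac{du^2}{f}+\omega_1^2+\omega_2^2+f\,\omega_3^2,\qquad f=\frac y2,\qquad y=\frac1{1+e^{-2u}} . \tag{17}$$

The slices are Berger spheres. With $'=d/du$, the non-zero orthonormal components of the Ricci tensor are

$$R_{00}=-\tfrac12f'',\qquad R_{11}=R_{22}=4-2f,\qquad R_{33}=2f+\tfrac12f'' .$$

Take a scalar $\phi$ and a field $\nu$ with values in the unit two-sphere. In units $8\pi G=1$, let

$$\mathcal L=\tfrac12R-\tfrac12(\partial\phi)^2-\tfrac12W(\phi)\,|\partial\nu|^2-U(\phi).$$

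The Einstein equations read $R_{ab}=\partial_a\phi\,\partial_b\phi+W\partial_a\nu\cdot\partial_b\nu+Ug_{ab}$. Put $\phi=\sqrt2\,u$ and let $\nu$ be the Hopf map, for which $d\nu\cdot d\nu=4(\omega_1^2+\omega_2^2)$. All components of the equations hold provided that

$$U=2f+\tfrac12f''=y\,(2-3y+2y^2),$$

$$4W=4-4f-\tfrac12f''=4-3y+3y^2-2y^3 .$$

These formulas define $U$ and $W$ as smooth functions of $\phi$. For $0<y<1$ they give $U>0$ and $W>1/2$, so the dominant energy condition holds.

The equation for $\nu$ is satisfied because $\nabla^a(W\partial_a\nu)=-8W\nu$ is parallel to $\nu$. Since $|\partial\nu|^2=8$, the equation for $\phi$ is $\Box\phi=d(U+4W)/d\phi$. Both sides equal $-\sqrt2f'$.

Write $\epsilon=\sqrt f$. Cosmic time obeys $dt=du/\epsilon$ and covers the whole real line. The volume $2\pi^2\epsilon$ increases strictly from zero, with $\epsilon\sim1/|t|$ in the far past. In a coframe adapted to the Hopf fibration, the only time-dependent structure functions are $2\epsilon$ and $\dot\epsilon/\epsilon=\epsilon(1-y)$. Both are bounded together with their time derivatives, so $K$ and the curvature are bounded.

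Finally, $0\le K(e,e)\le\dot\epsilon/\epsilon$. By Eq. (15), $E$ is bounded towards the future, which gives future completeness. Towards the past $E\le C/\epsilon$, so that $d\lambda\ge|du|/C$ and the affine length diverges there too. ∎

## VIII. Conclusions

We have determined which volume histories are compatible with past completeness, for arbitrary closed universes and for statistically homogeneous infinite ones. They are exactly those allowed in FLRW, because warped products maximize the affine length of light rays at given volume history. When curvature is also required to be bounded, the possibilities for an expanding universe are as follows.

| Space | Bouncing, emergent, asymptotically emergent | Evanescent |
|---|---|---|
| Flat | yes | yes |
| Open | yes | no |
| Closed, graph manifold (e.g. $S^3$) | yes | yes |
| Closed orientable, not a graph manifold | yes | no |

The three scenarios of [4] thus remain exhaustive, under inhomogeneities of any size, for open universes and for closed ones containing a hyperbolic piece. In the other cases a fourth scenario is present. On the three-sphere it requires anisotropy, but no exotic matter.

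The scope of these results should be kept in mind. The four cases describe the mean volume in a chosen foliation, and individual regions may behave differently. Divergence of $\int a\,dt$ ensures that some complete universe has that history, and not that every universe with that history is complete. As with the BGV theorem, incompleteness does not exclude an extension of the spacetime across a Cauchy horizon.

One question left open is the fastest rate of evanescence at bounded curvature on a given graph manifold. On the three-torus the optimal power is $V\sim|t|^{-3}$. In general, our results place it between $|t|^{-1}$ (up to a logarithm) and $|t|^{-3}$.
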